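\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\large\bf Efficient Distributed List Coloring of Arbitrary Graphs\\[2pt] and Network Decompositions with Few Colors}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf ABSTRACT}
\end{center}

In 2019, Postle gave a deterministic distributed algorithm that $5$-list-colors $n$-vertex planar graphs in $O(\log n)$ rounds, which matches their list chromatic number. For a general graph of list chromatic number $k$, the known algorithms with polylogarithmically many rounds need lists whose size is exponential in $k$ or grows with $n$. Here we show that lists of size $O(k^3\log^2k)$ suffice for every graph. It is even enough that the balls of radius $O(\log n)$ are $k$-list-colorable. Thus the list chromatic number, unlike the chromatic number, is determined locally up to a polynomial.

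In 1993, Linial and Saks proved that every graph has a network decomposition with $O(\log n)$ colors and diameter $O(\log n)$. In 2020, Rozho\v{n} and Ghaffari showed how to find one deterministically in polylogarithmically many rounds. Here we reduce the number of colors to $O(\log^2\Delta)$, where $\Delta$ is the maximum degree. The weak diameter stays $O(\log n)$, and the algorithm stays deterministic and polylogarithmic. It follows that the chromatic number can be approximated within a factor $O(\log^2\Delta)$ in polylogarithmically many rounds. We prove that the exponent $2$ is optimal in both results.

\section{Introduction}

We work in the LOCAL model of distributed computing~\cite{Linial}. The $n\ge2$ vertices of a graph have distinct $O(\log n)$-bit identifiers and know $n$ and the parameters of the problem. They communicate with their neighbors in synchronous rounds, with no limit on message size or local computation. We call an algorithm \emph{efficient} if it is deterministic and its number of rounds is bounded by a fixed polynomial in $\log n$ that depends on no other parameter. Throughout, $\Delta\ge2$ is an upper bound on the maximum degree, and $\log$ has base two.

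\vskip12pt
\noindent{\bf Distributed List Coloring Beyond Surfaces.} A graph is \emph{$k$-list-colorable} if, whenever each vertex $v$ has a list $L(v)$ of at least $k$ colors, there is an \emph{$L$-coloring}, that is, a proper coloring from the lists. In 1994, Thomassen~\cite{Thomassen} showed that planar graphs are $5$-list-colorable. Aboulker, Bonamy, Bousquet and Esperet~\cite{ABBE} asked whether such colorings can be found efficiently. In 2019, Postle~\cite{Postle} showed that $O(\log n)$ rounds suffice, also on a fixed surface when a coloring exists. Moore, Postle and Turner~\cite{MPT} extended this line of work to graphs that locally exclude a clique minor.

These results raise a general question: \emph{if a graph is $k$-list-colorable, how large must the lists be for a coloring to be found efficiently?} The proofs above use separators, which general graphs do not have. By a theorem of Alon~\cite{Alon}, a $k$-list-colorable graph is $2^{O(k)}$-degenerate, so the method of Barenboim and Elkin~\cite{BE} works with lists of size $2^{O(k)}$. We know of no earlier subexponential bound that depends on $k$ alone. Our first main result gives a polynomial one.

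\begin{theorem}\label{ListThm}
There are an absolute constant $C$ and an efficient algorithm with the following property. Let $k\ge2$, and let $G$ be an $n$-vertex graph in which every ball of radius $C\log n$ induces a $k$-list-colorable subgraph. If $|L(v)|\ge Ck^3\log^2k$ for every vertex $v$, then the algorithm finds an $L$-coloring of $G$. If $G$ has maximum degree at most $\Delta$, then lists of size $Ck\log^2\Delta$ also suffice.
\end{theorem}

In particular, a graph whose balls of radius $C\log n$ are $k$-list-colorable is $O(k^3\log^2k)$-list-colorable. Graphs of large girth and chromatic number show that the radius cannot be $o(\log n)$. For ordinary coloring there is no such statement: for each $c$ there are graphs of chromatic number above $c$ whose balls of radius $n^{\Omega(1/c)}$ are bipartite (see~\cite{Bogdanov}).

The generality has a price. Theorem~\ref{ListThm} does not recover the exact list sizes known for surfaces, and we do not know whether $O(k)$ colors suffice. Our constants and the exponent in the round complexity are large, and we have not tried to reduce them.

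\vskip12pt
\noindent{\bf Network Decompositions and Approximate Coloring.} Call a set $A\subseteq V(G)$ \emph{$D$-bounded} if any two vertices in the same component of $G[A]$ are at distance at most $D$ in $G$. A \emph{$(c,D)$-network decomposition} is a partition of $V(G)$ into at most $c$ sets, each $D$-bounded. One calls $c$ the number of colors and $D$ the weak diameter. This notion was introduced in 1989 by Awerbuch, Goldberg, Luby and Plotkin~\cite{AGLP} and is a basic tool in the LOCAL model.

In 1993, Linial and Saks~\cite{LS} showed that $c=D=O(\log n)$ is always possible, and that polylogarithmic diameter may require $\Omega(\log n/\log\log n)$ colors. In 2020, Rozho\v{n} and Ghaffari~\cite{RG} gave an efficient construction. The bounds on $c$ independent of $n$ that we are aware of are linear in $\Delta$, such as those for partitions with bounded components~\cite{ADOV,HST}. Our second main result improves these exponentially.

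\begin{theorem}\label{DecompThm}
There is an efficient algorithm that finds an $(O(\log^2\Delta),O(\log n))$-network decomposition of every $n$-vertex graph of maximum degree at most $\Delta$.
\end{theorem}

In 2024, Coiteux-Roy et al.~\cite{CR} proved that $c$-coloring $\chi$-chromatic graphs takes $\tilde\Theta(n^{1/\alpha})$ rounds, where $\alpha=\lfloor(c-1)/(\chi-1)\rfloor$. So no efficient algorithm approximates the chromatic number within a constant. In terms of the degree, the best bound we know of even for bipartite graphs is the $O(\Delta/\log\Delta)$ of Pettie and Su~\cite{PS}. Theorem~\ref{DecompThm} gives the following.

\begin{corollary}\label{ChiCor}
There is an efficient algorithm that properly colors every graph $G$ of maximum degree at most $\Delta$ with $O(\chi(G)\log^2\Delta)$ colors.
\end{corollary}

Both bounds are optimal up to a factor $O((\log\log\Delta)^3)$, even if diameter $n^{o(1)}$ or $n^{o(1)}$ rounds are allowed.

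\begin{theorem}\label{LowerThm}
For every sufficiently large $\Delta$ there is an integer $d=\Omega(\log^2\Delta/(\log\log\Delta)^3)$ such that each of the following holds for infinitely many $n$.
\begin{itemize}
\item[(a)] Some $n$-vertex graph of maximum degree at most $\Delta$ has no $(d-1,\,n^{1/d}-2)$-network decomposition.
\item[(b)] Every LOCAL algorithm that $(d-1)$-colors bipartite graphs of maximum degree at most $\Delta$, even a randomized one with success probability $1/2$, needs $\Omega(n^{1/(3d)})$ rounds.
\end{itemize}
\end{theorem}

\vskip6pt
\noindent{\bf Graphs with Small Separators.} A class of graphs has \emph{strongly sublinear separators} if, for some $\delta>0$, its $n$-vertex members have balanced separators of size $O(n^{1-\delta})$. For these classes our method gives components of bounded size, with a number of colors that does not depend on $\delta$.

\begin{theorem}\label{ClusterThm}
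Let $\mathcal{G}$ be a subgraph-closed class with strongly sublinear separators and maximum degree at most $\Delta$. There is $b$ such that every graph in $\mathcal{G}$ has a vertex partition into $O(\log^2\Delta)$ sets, each inducing components of at most $b$ vertices. The implied constant is absolute.
\end{theorem}

\section{Proof Overview and Algorithm}

We first describe the argument informally. We then state its three ingredients and the coloring algorithm.

\vskip.1in
\noindent{\bf Proof Overview.} Standard ball growing gives $O(\log n)$ sets, each $O(\log n)$-bounded, such that every vertex lies in at least half of them. We repeatedly halve the number of sets. To do so, we pair them up and replace each pair by a single set that follows one member of the pair in some parts of the graph and the other member elsewhere, leaving a gap in between. Every vertex must keep almost half of its memberships. Random choices achieve this for almost all vertices. However, the failures are correlated over long distances, so the Lov\'asz Local Lemma does not apply to them directly.

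The central step (Theorem~\ref{Splitting}) shows that failures can be avoided altogether, and efficiently, as long as about $\log^2\Delta$ sets remain. We relax the choices to real variables and give each vertex a \emph{load}, which is small only if the variables near the vertex can be rounded. We then minimize a potential function of the loads. A second-derivative computation shows that high loads are unstable, so they decay with the distance from the boundary of the region over which we minimize. This lets us lower the loads one cluster at a time.

For list coloring, we run the halving separately for each color until one set per color is left. A structure theorem (Theorem~\ref{Levels}) then removes the bound on the degree.

Several ideas come from elsewhere. Ball growing goes back to Awerbuch~\cite{Awerbuch}. Recursive splitting of lists was used in distributed coloring by Kuhn~\cite{Kuhn}. Finding a perturbation by comparing numbers of variables and constraints is the idea of Beck and Fiala~\cite{BF}. We test closeness to the normal distribution with the operator of Stein's method~\cite{Stein}, and we shift load along edges as in matrix balancing~\cite{Osborne}. The random lists in Section~\ref{Sec:Levels} follow Alon~\cite{Alon}. A polynomial bound in terms of the list chromatic number was recently proved for list packing~\cite{Packing}, and that proof also selects sublists in bipartite graphs of bounded degree.

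\subsection{Splitting and Merging Theorems}

\begin{theorem}[Splitting]\label{Splitting}
There is an absolute constant $C_0$ such that the following holds. Let $0<\eps\le1/2$, $\Lambda\ge1$ and $N\ge2$. Let $H$ be a bipartite graph with at most $N$ vertices and with lists satisfying
$$|L(v)|\ge C_0\Lambda^2/\eps^{10}\qquad\text{and}\qquad(d_H(v)+1)\,|L(v)|\le e^{\Lambda}$$
for all $v$. Then there are sublists $S(v)\subseteq L(v)$ with $|S(v)|\ge(\frac12-\eps)|L(v)|$ such that adjacent vertices have disjoint sublists. They can be found deterministically in $(\Lambda\eps^{-1}\log N)^{O(1)}$ rounds.
\end{theorem}

As an existence statement, this belongs to the study of list colorings of bipartite graphs of bounded degree (see~\cite{AK,BMS,YY}). For our algorithms it is essential that the sublists can be found in few rounds.

As in~\cite{Postle}, two vertex sets are \emph{non-touching} if they are disjoint and no edge joins them. A union of pairwise non-touching $D$-bounded sets is $D$-bounded. Iterating Theorem~\ref{Splitting} gives the form that we apply.

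\begin{theorem}[Merging]\label{Merging}
There is an absolute constant $C_1$ such that the following holds. Let $G$ have maximum degree at most $\Delta$, let $q$ be a power of two, and let $s\ge C_1\log^2\Delta$ be an integer. Let $A_{x,j}\subseteq V(G)$ be given for $x$ in a finite index set and $1\le j\le q$, with every vertex in at least $qs$ of these sets. Then there are subsets $A'_{x,j}\subseteq A_{x,j}$ such that
\begin{itemize}
\item for each $x$, the sets $A'_{x,1},\dots,A'_{x,q}$ are pairwise non-touching, and
\item every vertex lies in at least $s/2$ of the sets $A'_{x,j}$.
\end{itemize}
If each vertex knows which sets contain it, the subsets can be found deterministically in $(q\log(n\Delta s))^{O(1)}$ rounds.
\end{theorem}

\subsection{A Structure Theorem for List-Colorable Graphs}

\begin{definition}
A \emph{$(k,\Delta_0)$-leveling} of $G$ is a map $h$ from $V(G)$ to the non-negative integers such that every vertex $v$ has
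\begin{itemize}
\item[(L1)] at most $\Delta_0$ neighbors $u$ with $h(u)\ge h(v)-1$, and
\item[(L2)] fewer than $k$ neighbors $u$ with $h(u)\ge h(v)+2$.
\end{itemize}
\end{definition}

\begin{theorem}\label{Levels}
For each $k\ge2$ there is $\Delta_k=2^{O(k\log k)}$ such that the following holds. If every ball of radius $2\log n+4$ in $G$ induces a $k$-list-colorable subgraph, then a $(k,\Delta_k)$-leveling of $G$ with values at most $\log n$ can be found deterministically in $O(\log n)$ rounds.
\end{theorem}

\subsection{A Coloring Algorithm}

A \emph{cover of size $c$} of a graph is a sequence of $c$ sets, each $O(\log n)$-bounded, such that $c$ is a power of two and every vertex lies in at least $c/4$ of the sets. Lemma~\ref{SmallCover} below finds covers of size $O(\log^2\Delta)$.

Algorithm~\ref{Alg} proves Theorem~\ref{ListThm}. Every $n$-vertex graph is $n$-list-colorable, so we may assume that $k\le n$. Put $\Delta_0=\min\{\Delta_k,n\}$. For the last sentence of Theorem~\ref{ListThm}, we instead put $\Delta_0=\min\{\Delta,n\}$ and take $h=0$ in Step~1.

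\begin{algorithm}
\caption{Finding an $L$-coloring of a graph $G$ with $k$-list-colorable balls}\label{Alg}
\begin{algorithmic}[1]
\STATE Find a $(k,\Delta_0)$-leveling $h$. Let $G_0$ be the spanning subgraph of $G$ formed by the edges $uv$ with $|h(u)-h(v)|\le1$.
\STATE Find a cover of $G_0$ of size $c=O(\log^2\Delta_0)$. Divide each of its sets according to the parity of $h$, obtaining $B_1,\dots,B_{2c}$.
\STATE For each color $x$ let $A_{x,j}=\{v\in B_j:x\in L(v)\}$. Apply Theorem~\ref{Merging} to $G_0$ with $q=2c$ and $s=\max\{8kc,\lceil C_1\log^2\Delta_0\rceil\}$.
\STATE Each vertex $v$ picks $j(v)$ for which $L'(v)=\{x:v\in A'_{x,j(v)}\}$ is largest.
\STATE {\bf for} each level $i$ in decreasing order, and in parallel for all $j$:\\
\hspace{6mm}color each component of $G[\{v:h(v)=i,\ j(v)=j\}]$ from the lists $L'$,\\
\hspace{6mm}with each vertex avoiding the colors of its neighbors of level at least $i+2$.
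\end{algorithmic}
\end{algorithm}

\subsection{Outline of Paper}

Section~\ref{Sec:Analysis} derives our upper bounds from Theorems~\ref{Merging} and~\ref{Levels}. Section~\ref{Sec:Levels} proves Theorem~\ref{Levels}. Section~\ref{Sec:Splitting}, the core of the paper, proves Theorems~\ref{Splitting} and~\ref{Merging}. Section~\ref{Sec:Lower} proves Theorem~\ref{LowerThm}.

\section{Algorithm Analysis}\label{Sec:Analysis}

To schedule local computations, we use the network decomposition of Rozho\v{n} and Ghaffari, applied to the $r$-th power of the graph.

\begin{theorem}[Rozho\v{n} and Ghaffari~\cite{RG}]\label{Schedule}
For every integer $r\ge1$, one can find deterministically in $r(\log n)^{O(1)}$ rounds a partition of $V(G)$ into sets $V_1,\dots,V_J$ with $J=O(\log n)$, and of each $V_j$ into clusters, with the following properties. Two vertices of a cluster are at distance at most $r(\log n)^{O(1)}$ in $G$. Two clusters of the same $V_j$ are at distance more than $r$.
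\end{theorem}

The next lemma is a standard combination of ball growing and reweighting.

\begin{lemma}\label{FirstCover}
Let $K$ be an integer with $3\log n\le K\le6\log n$. There is an efficient algorithm that finds $K$ sets, each $O(\log n)$-bounded, such that every vertex lies in at least $K/2$ of them.
\end{lemma}

\begin{proof}
We build the sets one at a time. Give a vertex weight $2^i$ if $i$ of the earlier sets miss it. The total weight is at most $n2^K\le n^7$.

To build the next set, go through the vertices in any order. If $v$ has not been deleted, consider the balls around $v$ in the remaining graph. Take the least $\rho$ such that the ball of radius $\rho+1$ weighs at most $9/8$ times as much as the ball of radius $\rho$. Then $\rho=O(\log n)$. Add the smaller ball to the set and delete the larger one.

The resulting set is $O(\log n)$-bounded and misses at most $1/9$ of the weight. So each set increases the total weight by a factor of at most $10/9$. In the end each vertex is missed at most $\log n+K\log(10/9)<K/2$ times.

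Each step of the construction involves only a ball of radius $O(\log n)$. We may therefore take a suitable $r=O(\log n)$ in Theorem~\ref{Schedule} and process $V_1,\dots,V_J$ in turn, treating the clusters of each $V_j$ in parallel.
\end{proof}

\begin{lemma}\label{SmallCover}
There is an efficient algorithm that finds a cover of size $O(\min\{\log^2\Delta,\log n\})$ in every graph of maximum degree at most $\Delta$.
\end{lemma}

\begin{proof}
We may assume that $\Delta\le n$. Let $s$ be the least power of two with $s\ge C_1\log^2\Delta$. Apply Lemma~\ref{FirstCover} with $K$ a power of two. If $K\le2s$, we are done.

Otherwise, arrange the sets in $2s$ groups of size $q=K/(2s)$. Every vertex lies in at least $K/2=qs$ sets, so Theorem~\ref{Merging} applies. In each group, take the union of the resulting subsets. These $2s$ unions are $O(\log n)$-bounded, and every vertex lies in at least $s/2$ of them.
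\end{proof}

\begin{proof}[Proof of Theorem~\ref{DecompThm} and Corollary~\ref{ChiCor}]
Assign each vertex to the first set of the cover from Lemma~\ref{SmallCover} that contains it. This gives the decomposition. For the corollary, give each part its own palette and color each of its components optimally, which takes $O(\log n)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ListThm}]
We analyze Algorithm~\ref{Alg}. Step~1 is possible by Theorem~\ref{Levels}. By (L1), $G_0$ has maximum degree at most $\Delta_0$, so Step~2 is possible by Lemma~\ref{SmallCover}.

We have $s=O(k\log^2\Delta_0)$, so all lists have size at least $8s$ if $C$ is large enough. Hence every vertex lies in at least $8s\cdot c/4=qs$ of the sets $A_{x,j}$, as Step~3 requires. In Step~4 we obtain $|L'(v)|\ge s/(2q)\ge2k$.

Consider a component in Step~5. Its edges belong to $G_0$ and its vertices belong to $B_j$. So it lies in a ball of radius $C\log n$ and is $k$-list-colorable. By (L2), each of its vertices has at least $k$ colors of $L'$ left. Thus the component can be colored.

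Now let $uv$ be an edge of $G$. If it is not in $G_0$, then its lower end avoids the color of its upper end. If it is in $G_0$ and $j(u)\ne j(v)$, then $L'(u)\cap L'(v)=\emptyset$, because $A'_{x,j(u)}$ and $A'_{x,j(v)}$ are non-touching for every $x$. If it is in $G_0$ and $j(u)=j(v)$, then $h(u)$ and $h(v)$ have the same parity and so are equal. In that case $u$ and $v$ lie in the same component in Step~5. Hence the coloring is proper.

Finally, $q=O(\log n)$ and $\log(n\Delta_0s)=O(\log n)$, so Step~3 is efficient. Step~5 takes $O(\log^2n)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ClusterThm}]
Dvo\v{r}\'ak~\cite{Dvorak} proved that for such a class there is $b$ with the following property. Every $G\in\mathcal{G}$ has sets $A_1,\dots,A_m$, for some $m\ge1$, such that each vertex lies in at least $m/2$ of them and each component of each $G[A_j]$ has at most $b$ vertices.

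Let $q$ be the power of two with $m\le q<2m$, and let $s=\lceil C_1\log^2\Delta\rceil$. Form $4s$ groups, each consisting of $A_1,\dots,A_m$ and $q-m$ empty sets. Every vertex lies in at least $2sm\ge qs$ sets. Apply Theorem~\ref{Merging} and take the union within each group. The $4s$ unions cover $V(G)$, and their components have at most $b$ vertices.
\end{proof}

\section{Leveling Structure Theorem}\label{Sec:Levels}

Put $B=(3k)^{k+1}$ and $\Delta_k=2048kB^3$. We begin by bounding the number of vertices with many neighbors in a given set.

\begin{lemma}\label{FewHeavy}
Let $G$ be $k$-list-colorable and let $S\subseteq V(G)$. At most $B|S|$ vertices have at least $k$ neighbors in $S$. At most $|S|/(512B^2)$ vertices have more than $\Delta_k$ neighbors in $S$.
\end{lemma}

\begin{proof}
Let $W$ be the set of vertices outside $S$ with at least $k$ neighbors in $S$. In a uniformly random partition of $S$ into $k$ parts, a vertex of $W$ has a neighbor in every part with probability at least $k!/k^k\ge e^{-k}$. Fix a partition for which the set $W'$ of such vertices has $|W'|\ge e^{-k}|W|$.

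Give the vertices of part $i$ the list $\{i\}\times\{1,\dots,k\}$. Give each vertex of $W'$ an independent, uniformly random list of the form $\{(1,a_1),\dots,(k,a_k)\}$ with $1\le a_i\le k$. For a fixed choice of colors on $S$, each vertex of $W'$ has its whole list used by its neighbors with probability at least $k^{-k}$, independently of the others. Since a coloring always exists, $k^{|S|}(1-k^{-k})^{|W'|}\ge1$. Hence $|W|\le(ek)^k|S|\ln k$, and so $|W|+|S|\le B|S|$.

For the second statement, put each vertex of $S$ into a set $S'$ independently with probability $2k/\Delta_k$. By Chebyshev's inequality, a vertex with more than $\Delta_k$ neighbors in $S$ has at least $k$ neighbors in $S'$ with probability at least $1/2$. Applying the first statement to $S'$ and taking expectations, there are at most $4kB|S|/\Delta_k=|S|/(512B^2)$ such vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Levels}]
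If $8B>n$, then $h=0$ works. Otherwise let $p$ be the least integer with $(8B)^p>n$. Then $(8B)^p\le n^2$ and $p-1\le\log n$. Put $r=\lceil2\log n\rceil+2$.

Call a map $h:V(G)\to\{0,\dots,p\}$ \emph{closed} if (L1) and (L2) hold, with $\Delta_0=\Delta_k$, at every vertex $v$ with $h(v)<p$. The constant map $p$ is closed, and so is the pointwise minimum of two closed maps. Hence for each vertex $o$ there is a least closed map $h_o$ that equals $p$ outside the ball of radius $r$ around $o$. It is determined by the ball of radius $r+1$. We show that $h_o(o)<p$. Then $\min_oh_o$ is the required leveling, and it can be computed in $O(r)$ rounds.

Let $G'$ be the subgraph induced by the ball of radius $r+1$ around $o$. It is $k$-list-colorable. Give each vertex $v$ of $G'$ the weight $\omega(v)=2^{-\dist(o,v)}$. If $D_\rho$ denotes the ball of radius $\rho$ around $o$, then $\omega(W)=\sum_{\rho\ge0}2^{-\rho-1}|W\cap D_\rho|$. The neighbors of $D_\rho$ lie in $D_{\rho+1}$. So, by applying Lemma~\ref{FewHeavy} to each set $S\cap D_{\rho+1}$, we see that the lemma holds in $G'$ for weights in place of cardinalities, with both bounds doubled.

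Let $R_i=\{v\in V(G'):h_o(v)\ge i\}$, and let $v\in R_i\cap D_r$ with $i\ge1$. Lowering $h_o(v)$ by one cannot violate a condition at another vertex, so it violates a condition at $v$. Therefore $v$ has more than $\Delta_k$ neighbors in $R_{i-2}$ or at least $k$ neighbors in $R_{i+1}$. It follows that for $1\le i\le p$,
$$\omega(R_i)\le\frac{\omega(R_{i-2})}{256B^2}+2B\,\omega(R_{i+1})+n2^{-r}.$$
Here $R_{p+1}=\emptyset$ and $\omega(R_{-1})=\omega(R_0)\le n$. Let $Y=\max_{1\le i\le p}(8B)^i\omega(R_i)$. Multiplying by $(8B)^i$ gives $Y\le\frac14\max\{Y,n\}+\frac14Y+\frac14n$, so $Y\le n$. Thus $\omega(R_p)<1=\omega(o)$, and $o\notin R_p$.
\end{proof}

\section{Splitting Lists Locally}\label{Sec:Splitting}

We first deduce the merging theorem from the splitting theorem.

\begin{proof}[Proof of Theorem~\ref{Merging}]
Call the sets with the same first index a \emph{group}. We run stages $i=\log q,\dots,1$. Put $\eps_i=2^{-i/20}/1000$, $p_{\log q}=1$ and $p_{i-1}=p_i-6\eps_i$. Since $\sum_{i\ge1}2^{-i/20}<29$, all $p_i$ exceed $1/2$. At the start of stage $i$, each group will have $2^i$ sets, and each vertex will lie in at least $p_i2^is$ sets in total.

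In stage $i$, a vertex that lies in more than $2^is$ sets first withdraws from the surplus. Pair up consecutive sets in each group, and call the members of a pair \emph{left} and \emph{right}. For a vertex $v$, let $I^{\rm l}_v$, $I^{\rm r}_v$ and $I^{\rm b}_v$ be the sets of pairs in which $v$ belongs to the left member only, to the right member only, and to both.

We form a bipartite graph $H$. It has two left copies of each $v$, with lists $I^{\rm l}_v$ and $I^{\rm b}_v$, and two right copies, with lists $I^{\rm r}_v$ and $I^{\rm b}_v$. The left copies of $u$ are joined to the right copies of $v$ whenever $u=v$ or $uv\in E(G)$. We delete the copies whose lists have fewer than $\eps_i2^is$ elements.

Apply Theorem~\ref{Splitting} to $H$ with $N=4n$, $\eps=\eps_i$ and $\Lambda_i=\ln((2\Delta+3)2^is)$. Its hypotheses hold provided that $2^{9i/20}s\ge1000^{11}C_0\Lambda_i^2$, which is true for all $i$ when $C_1$ is large enough.

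For each pair, keep in the left member only those vertices that have a left copy whose sublist contains the pair. Do the same on the right. The two resulting sets are non-touching, and we replace the pair by their union. The sublists of the copies of $v$ are pairwise disjoint, and the sizes of its four lists add up to the number of sets that contained $v$. So the number of new sets containing $v$ is at least
$$(\tfrac12-\eps_i)(p_i-4\eps_i)2^is\ge p_{i-1}2^{i-1}s.$$

After the last stage, each group consists of one set, which is a union of pairwise non-touching subsets $A'_{x,j}\subseteq A_{x,j}$. Each vertex lies in at least $s/2$ of them. A round of communication in $H$ can be simulated by a round in $G$, which gives the stated round complexity.
\end{proof}

For the rest of this section we fix $H$, $L$, $\eps$, $\Lambda$ and $N$ as in Theorem~\ref{Splitting}. We set $C_0=2000^5$ and
$$\eta=\frac{\eps^2}{2000},\qquad\beta=\frac{\Lambda}{\eta},\qquad w=\frac{\eta^2}{\Lambda},\qquad\theta=200\Lambda,\qquad m=\frac{\Lambda^2}{\eta^5}.$$
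Every list then has between $m$ and $e^\Lambda$ colors. With $J=O(\log N)$ as in Theorem~\ref{Schedule}, we also set
$$I=\lceil2\log N\rceil+3,\qquad t=\left\lceil\max\{4/w,\ 25\Lambda^2I^2,\ J(\ln N+1)\}\right\rceil.$$

\vskip.05in
\noindent{\bf Outline of Section.} Section~\ref{Sub:R} defines a function that measures how far the entries of a vector are from being normally distributed. Section~\ref{Sub:Loads} defines the loads and shows that small loads give the desired sublists. Section~\ref{Sub:Unstable} contains the second-derivative argument. Section~\ref{Sub:Decay} deduces that loads decay, and Section~\ref{Sub:Alg} gives the algorithm.

\subsection{Distance from the Normal Distribution}\label{Sub:R}

Let $\Phi$ be the standard normal distribution function and let $\sigma=\sqrt{1+\eta^2}$. For $z\in\mathbb{R}^\nu$ define
$$W_z(\tau)=\frac1\nu\sum_x\Phi\Big(\frac{z_x-\tau}{\eta}\Big)-\Phi\Big(-\frac{\tau}{\sigma}\Big),\qquad R(z)=\sqrt{\eta^2+\|W_z\|_2^2},$$
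where $\|\cdot\|_2$ is the norm of $L^2(\mathbb{R})$. Write $\partial_x=\partial/\partial z_x$ and $\A=\sum_x(\partial_x^2-z_x\partial_x)$.

\begin{lemma}\label{RLemma}
Let $m\le\nu\le e^\Lambda$. Then:
\begin{itemize}
\item[(a)] $R$ is smooth, $R(0)\le1$, and $R(z)\to\infty$ as $|z|\to\infty$;
\item[(b)] $|\partial_xR|\le1/(\nu\sqrt\eta)$, and $\nabla^2R(X,X)\ge-|X|^2/(m\eta^{3/2})$ for all $X\in\mathbb{R}^\nu$;
\item[(c)] $\A R\le\eta-R/2$;
\item[(d)] $\partial_xR>0$ if $z_x>2\sqrt\Lambda$, and $\partial_xR<0$ if $z_x<-2\sqrt\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $z\mapsto W=W_z$ is smooth into $L^2(\mathbb{R})$. Its mixed second derivatives vanish, and direct integration gives
$$\|\partial_xW\|_2^2=\frac{1}{2\sqrt\pi\,\eta\nu^2},\qquad\|\partial_x^2W\|_2^2=\frac{1}{4\sqrt\pi\,\eta^3\nu^2}.$$

(a) We have $|W_0(\tau)|\le\Phi(-|\tau|/\sigma)\le1/2$, so $\|W_0\|_2^2\le\sigma/\sqrt{2\pi}<1/2$. For $\tau\le z_x$ we have $W(\tau)\ge1/(2\nu)-\Phi(-\tau/\sigma)$. Hence $\|W\|_2\to\infty$ as $\max_xz_x\to\infty$, and by symmetry also as $\min_xz_x\to-\infty$.

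(b) We have $\partial_xR=R^{-1}\int W\partial_xW$, which gives the first bound by Cauchy--Schwarz. Since $R$ is a convex function of $W$, we have $\nabla^2R(X,X)\ge R^{-1}\sum_xX_x^2\int W\partial_x^2W$, which gives the second.

(c) The function $f=\Phi((z-\tau)/\eta)$ satisfies $f_z=-f_\tau$ and $(z-\tau)f_z=-\eta^2f_{zz}$. Hence $f_{zz}-zf_z=\sigma^2f_{\tau\tau}+\tau f_\tau$. The operator on the right annihilates $\Phi(-\tau/\sigma)$. So $\A W=\sigma^2W_{\tau\tau}+\tau W_\tau$, and integration by parts gives
$$2\int W\,\A W=-2\sigma^2\|W_\tau\|_2^2-\|W\|_2^2.$$
Therefore
$$\A(R^2)=2\int W\,\A W+2\sum_x\|\partial_xW\|_2^2\le-\|W\|_2^2+\frac1{m\eta}\le-R^2+2\eta^2.$$
Now use $2R\,\A R\le\A(R^2)$ and $R\ge\eta$.

(d) By Gaussian convolution,
$$\nu R\,\partial_xR=\frac1\nu\sum_{x'}\Phi\Big(\frac{z_{x'}-z_x}{\sqrt2\,\eta}\Big)-\Phi\Big(-\frac{z_x}{\sqrt{1+2\eta^2}}\Big).$$
The term $x'=x$ shows that the average lies between $1/(2\nu)$ and $1-1/(2\nu)$. If $z_x>2\sqrt\Lambda$, the last term is at most $\frac12e^{-z_x^2/4}<1/(2\nu)$. The other case is symmetric.
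\end{proof}

\subsection{States and Loads}\label{Sub:Loads}

Let $\psi$ be the function that vanishes on $(-\infty,0]$ and has $\psi''(s)=\max\{0,1-|s-1|\}$. It is convex and twice continuously differentiable, and for all $s$ it satisfies
$$0\le\psi'(s)\le1,\qquad0\le\psi''(s)\le1,\qquad s\psi'(s)\ge\psi(s)\ge\max\{0,s-1\}.$$

\begin{definition}
A \emph{link} is a pair $e=(uv,x)$ with $uv\in E(H)$ and $x\in L(u)\cap L(v)$. Its \emph{ends} are $u$ and $v$, and its \emph{color} is $x$. Let $E_v$ be the set of links with end $v$, and let $E_{v,x}$ be the set of those with color $x$. Note that $|E_v|+1\le e^\Lambda$.

A \emph{state} consists of a vector $z_v\in\mathbb{R}^{L(v)}$ for each vertex $v$, and of real numbers $y_{u,e}=-y_{v,e}$ for each link $e=(uv,x)$. Given a state, put
$$c_e=\psi\big(\beta(z_u(x)+z_v(x))\big),\qquad a_v=\ln\Big(1+\sum_{e\in E_v}\exp(c_e+y_{v,e})\Big).$$
The \emph{load} of $v$ is $\ell_v=\beta R(z_v)+a_v$.
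\end{definition}

Informally, $z_v(x)$ says how strongly $v$ claims the color $x$. The cost $c_e$ penalizes conflicting claims, and the variables $y$ move this cost between the two ends of the link.

\begin{lemma}\label{Rounding}
Suppose that all loads are at most $\theta+4$, and let $\delta=(\theta+5)/\beta$. Then the sets $S(v)=\{x\in L(v):z_v(x)>\delta\}$ satisfy the conclusion of Theorem~\ref{Splitting}.
\end{lemma}

\begin{proof}
For a link $e=(uv,x)$, one of $y_{u,e}$ and $y_{v,e}$ is non-negative, so $c_e\le\theta+4$. Hence $z_u(x)+z_v(x)\le\delta$, and $x$ is not in both $S(u)$ and $S(v)$.

Note that $\eta\le\delta\le205\eta$. Fix $v$ and let $p=|S(v)|/|L(v)|$. If $\delta+\sqrt\delta\le\tau\le\delta+2\sqrt\delta$, then
$$-W_{z_v}(\tau)\ge\frac12-\frac\tau2-p-\Phi(-\sqrt\delta/\eta)\ge\frac12-p-2\sqrt\delta,$$
since $\Phi(-\sqrt\delta/\eta)\le\eta^2/(2\delta)\le\delta/2$. These values of $\tau$ form an interval of length $\sqrt\delta$, and $\|W_{z_v}\|_2\le R(z_v)\le\delta$. Hence $\frac12-p\le2\sqrt\delta+\delta^{3/4}\le3\sqrt\delta\le\eps$.
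\end{proof}

We lower the loads by local minimization. Until the end of Section~\ref{Sub:Decay}, fix a set $F\subseteq V(H)$ and real numbers $b_v$ with $|b_u-b_v|\le t^{-2}$ for all $uv\in E(H)$. A link is \emph{free} if it has an end in $F$. The \emph{free variables} are the vectors $z_v$ with $v\in F$ and the numbers $y_{v,e}$ on free links. Put
$$\lambda_v=\exp\big(t(\ell_v-b_v)\big),\qquad Z=\sum_v\lambda_v.$$
If a free variable tends to $\pm\infty$, then $Z\to\infty$, by Lemma~\ref{RLemma}(a) and the relation $y_{u,e}=-y_{v,e}$. So for any values of the other variables, $Z$ attains its minimum over the free variables. We fix such a minimizing state.

For $e\in E_v$ write $P_{v,e}=\exp(c_e+y_{v,e}-a_v)$, so that $\sum_{e\in E_v}P_{v,e}=1-\exp(-a_v)$. For $e=(uv,x)$ write $\psi'_e=\psi'(\beta(z_u(x)+z_v(x)))$.

\begin{lemma}\label{FirstOrder}
\begin{itemize}
\item[(a)] If $e$ is a free link with ends $u$ and $v$, then $\lambda_uP_{u,e}=\lambda_vP_{v,e}$. We denote this number by $\mu_e$.
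\item[(b)] If $v\in F$ and $x\in L(v)$, then $-\partial_xR(z_v)=2\sum_{e\in E_{v,x}}P_{v,e}\psi'_e$.
\item[(c)] If $v$ and all its neighbors are in $F$, then $|z_v(x)|\le2\sqrt\Lambda$ for all $x\in L(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) says that the derivative of $Z$ in $y_{v,e}$ vanishes. Given (a), part (b) says the same for $z_v(x)$.

By (b) we have $\partial_xR(z_u)\le0$ for all $u\in F$. So $z_u(x)\le2\sqrt\Lambda$ for all $u\in F$, by Lemma~\ref{RLemma}(d). Suppose that $v$ is as in (c) and $z_v(x)<-2\sqrt\Lambda$. Then $\psi'_e=0$ for all $e\in E_{v,x}$. So $\partial_xR(z_v)=0$ by (b), contrary to Lemma~\ref{RLemma}(d).
\end{proof}

\subsection{High Loads Are Unstable}\label{Sub:Unstable}

From now on, $\sum_e$ denotes a sum over the free links $e=(uv,x)$. For functions $f,g:V(H)\to\mathbb{R}$ put
$$\langle f,g\rangle=\sum_v\lambda_vf(v)g(v),\qquad\En(f)=\sum_e\mu_e(f(u)-f(v))^2,\qquad\En_t(f)=\En(f)+\frac{\|f\|^2}{t},$$
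where $\|f\|^2=\langle f,f\rangle$. The quadratic form $\En_t$ is positive definite, and we write $\En_t(f,g)$ for its bilinear form.

\begin{definition}
For $\Omega\subseteq V(H)$, let $M(\Omega)$ be the largest dimension of a space of functions all of whose non-zero members satisfy $\En_t(f)<w\|f\one_\Omega\|^2$.
\end{definition}

Thus $M(\Omega)$ counts the slowly varying functions on $\Omega$. It is monotone in $\Omega$ and at most $N$.

The idea of the next lemma is as follows. Adding a slowly varying function to the claims for one color on one side of $H$, and subtracting it on the other side, barely changes the costs $c_e$. This gives one perturbation for each slowly varying function \emph{and each color}. The first-order changes in the loads can be cancelled cheaply through the variables $y$, provided we impose one linear condition for each slowly varying function. There are far more perturbations than conditions, and so a high load can be decreased.

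\begin{lemma}\label{Unstable}
Let $\Omega$ be a set such that every $v\in\Omega$ has $\ell_v\ge\theta$ and lies in $F$ together with all its neighbors. Suppose that there is a space of dimension $M\ge1$ consisting of functions $f$ that vanish outside $\Omega$ and satisfy $\En(f)\le2w\|f\|^2$. Then $M(\Omega)>3M$.
\end{lemma}

\begin{proof}
Assume that $M(\Omega)\le3M$. Let $f_1,\dots,f_M$ be an orthonormal basis of the given space. Put
$$\kappa(v)=\sum_jf_j(v)^2,\qquad\kappa_e=\min\{\kappa(u),\kappa(v)\},\qquad D_e=\sum_j(f_j(u)-f_j(v))^2.$$
The numbers $\lambda_v\kappa(v)/M$ form a probability distribution on $\Omega$. Let $\Ex$ denote expectation over a vertex $v$ with this distribution. We have
\begin{equation}\label{Smooth}
\sum_e\mu_eD_e\le2wM\qquad\text{and}\qquad\sum_e\mu_e|\kappa(u)-\kappa(v)|\le2\sqrt w\,M.
\end{equation}
The first bound is the hypothesis. The second follows from it by Cauchy--Schwarz, because $|\kappa(u)-\kappa(v)|^2\le2D_e(\kappa(u)+\kappa(v))$ and $\sum_e\mu_e(\kappa(u)+\kappa(v))\le M$.

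We bound the two parts of $\Ex\,\A R(z_v)$ from below.

\begin{claim}\label{Second}
$\Ex\sum_x\partial_x^2R(z_v)\ge-37\eta$.
\end{claim}

\begin{proof}
Let $\operatorname{sgn}(v)$ be $1$ on one side of $H$ and $-1$ on the other. Let $\gamma=(\gamma_{j,x})$ be a real vector indexed by $1\le j\le M$ and by all colors $x$. For a vertex $v$ with $x\in L(v)$, and for a link $e=(uv,x)$, put
$$X_v(x)=\operatorname{sgn}(v)\sum_j\gamma_{j,x}f_j(v),\qquad S_e=X_u(x)+X_v(x)=\operatorname{sgn}(v)\sum_j\gamma_{j,x}(f_j(v)-f_j(u)).$$
If exactly one end $v$ of $e$ is in $\Omega$, put $\alpha_{v,e}=2$ and $\alpha_{u,e}=0$. Otherwise put $\alpha_{u,e}=\alpha_{v,e}=1$. The function
$$\xi(v)=\beta\,\nabla R(z_v)\cdot X_v+\beta\sum_{e\in E_v}\alpha_{v,e}P_{v,e}\psi'_eS_e$$
is linear in $\gamma$ and vanishes outside $\Omega$. Let $g$ be the unique function with $\En_t(g,f)=\langle\xi,f\rangle$ for all $f$. Taking $f$ to be the indicator of $v$ gives
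\begin{equation}\label{Poisson}
\xi(v)+\sum_{e\in E_v\text{ free}}P_{v,e}(g(u)-g(v))=\frac{g(v)}{t},
\end{equation}
where $u$ is the other end of $e$.

Move the state along a straight line on which $z_v$ has velocity $X_v$ and, for each free link, $y_{v,e}$ has velocity
$$(\alpha_{v,e}-1)\beta\psi'_eS_e+g(u)-g(v).$$
This changes only free variables and preserves $y_{u,e}=-y_{v,e}$. We use dots for derivatives along this line at the minimizer.

For a free link, the exponent $c_e+y_{v,e}$ has first derivative $\alpha_{v,e}\beta\psi'_eS_e+g(u)-g(v)$ and second derivative at most $\beta^2S_e^2$. For other links it is constant. By~\eqref{Poisson} we have $\dot\ell_v=g(v)/t$. Discarding the non-positive term $-\dot a_v^2$, we also have
$$\ddot\ell_v\le\beta\nabla^2R(X_v,X_v)+\sum_{e\in E_v\text{ free}}P_{v,e}\Big((1+2\alpha_{v,e}^2)\beta^2S_e^2+2(g(u)-g(v))^2\Big).$$
Since $\ddot Z\ge0$ and $\alpha_{u,e}^2+\alpha_{v,e}^2\le4$, it follows that
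\begin{equation}\label{SecondVar}
0\le\frac{\ddot Z}{t}=\sum_v\lambda_v\big(t\dot\ell_v^2+\ddot\ell_v\big)\le\beta\sum_v\lambda_v\nabla^2R(X_v,X_v)+10\beta^2\sum_e\mu_eS_e^2+4\En_t(g).
\end{equation}

Next we control $\En_t(g)$. Choose a basis of the space of all functions that is orthonormal for $\En_t$ and diagonalizes the form $\|f\one_\Omega\|^2$. Exactly $M(\Omega)$ of its members satisfy $w\|f\one_\Omega\|^2>1$. Suppose that $\langle\xi,f\rangle=0$ for each of these. Then $g$ lies in the span of the others, so
$$w\|g\one_\Omega\|^2\le\En_t(g)=\langle\xi,g\rangle\le\|\xi\|\,\|g\one_\Omega\|,$$
and hence $\En_t(g)\le\|\xi\|^2/w$. By~\eqref{SecondVar}, the quadratic form
$$Q(\gamma)=\beta\sum_v\lambda_v\nabla^2R(X_v,X_v)+10\beta^2\sum_e\mu_eS_e^2+\frac4w\|\xi\|^2$$
is therefore non-negative on a subspace of codimension at most $3M$. So it has at most $3M$ negative eigenvalues. As $\sum_v\lambda_v|X_v|^2\le|\gamma|^2$, Lemma~\ref{RLemma}(b) shows that each is at least $-\beta/(m\eta^{3/2})$. Thus
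\begin{equation}\label{TraceLower}
\operatorname{tr}Q\ge-\frac{3\beta M}{m\eta^{3/2}}\ge-\eta\beta M.
\end{equation}

We now compute the traces of the three terms of $Q$. The first has trace $\beta M\,\Ex\sum_x\partial_x^2R(z_v)$. By~\eqref{Smooth}, the second has trace $10\beta^2\sum_e\mu_eD_e\le20\beta^2wM=20\eta\beta M$.

For the third, the coefficient of $\gamma_{j,x}$ in $\xi(v)$ is zero if $x\notin L(v)$. Otherwise it is
$$\pm\beta\Big(f_j(v)\,\partial_xR(z_v)+\sum_{e\in E_{v,x}}\alpha_{v,e}P_{v,e}\psi'_e(f_j(v)-f_j(u))\Big).$$
Let $v\in\Omega$. Lemmas~\ref{FirstOrder}(b) and~\ref{RLemma}(b) give $\sum_{e\in E_{v,x}}P_{v,e}\psi'_e\le1/(2m\sqrt\eta)$. By Cauchy--Schwarz, the square of the coefficient is then at most
$$2\beta^2\Big(f_j(v)^2(\partial_xR(z_v))^2+\frac{2}{m\sqrt\eta}\sum_{e\in E_{v,x}}P_{v,e}(f_j(v)-f_j(u))^2\Big).$$
Multiply by $\lambda_v$ and sum over $v\in\Omega$, $j$ and $x$. Using $\sum_x(\partial_xR)^2\le1/(m\eta)$ and~\eqref{Smooth}, we find that the third term has trace at most
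$$\frac4w\cdot2\beta^2M\Big(\frac1{m\eta}+\frac{8w}{m\sqrt\eta}\Big)\le\frac{16\beta^2M}{wm\eta}=16\eta\beta M.$$
Comparing with~\eqref{TraceLower} proves the claim.
\end{proof}

\begin{claim}\label{First}
$-\Ex\,z_v\cdot\nabla R(z_v)\ge66\eta-\frac12\Ex R(z_v)$.
\end{claim}

\begin{proof}
By Lemma~\ref{FirstOrder}(b), the left side equals
$$\frac2M\sum_e\mu_e\psi'_e\big(\kappa(u)z_u(x)+\kappa(v)z_v(x)\big).$$
If $\kappa(u)\ne\kappa(v)$, then the end with the larger value lies in $\Omega$. So by Lemma~\ref{FirstOrder}(c), the bracket is at least $\kappa_e(z_u(x)+z_v(x))-2\sqrt\Lambda\,|\kappa(u)-\kappa(v)|$. Now use $s\psi'(s)\ge\psi(s)$, the bound~\eqref{Smooth}, and $\sqrt{\Lambda w}=\eta$. We obtain
$$-\Ex\,z_v\cdot\nabla R(z_v)\ge\Gamma-8\eta,\qquad\text{where}\quad\Gamma=\frac{2}{\beta M}\sum_e\mu_e\kappa_ec_e\ge0.$$

Since $y_{u,e}=-y_{v,e}$, we have $2c_e=a_u+\ln P_{u,e}+a_v+\ln P_{v,e}$. Also $\kappa_e=0$ unless both ends of $e$ are in $\Omega$. Hence
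$$\beta\Gamma=\frac1M\sum_{v\in\Omega}\sum_{e\in E_v}\mu_e\kappa_e(a_v+\ln P_{v,e}).$$
We have $\mu_e\kappa_e\le\lambda_v\kappa(v)P_{v,e}$. We also have $-\sum_{e\in E_v}P_{v,e}\ln P_{v,e}\le\ln(|E_v|+1)\le\Lambda$, by the usual bound on entropy. So the logarithms contribute at least $-\Lambda$.

For the other terms, let $a'_v=\max\{0,\theta-\beta R(z_v)\}$. For $v\in\Omega$ we have $a'_v\le\min\{a_v,\theta\}$, because $\ell_v\ge\theta$. Therefore
\begin{align*}
a_v\sum_{e\in E_v}\mu_e\kappa_e&\ge a'_v\big(1-\exp(-a_v)\big)\lambda_v\kappa(v)-\theta\sum_{e\in E_v}\mu_e(\kappa(v)-\kappa_e)\\
&\ge(a'_v-1)\lambda_v\kappa(v)-\theta\sum_{e\in E_v}\mu_e(\kappa(v)-\kappa_e).
\end{align*}
Summing over $v\in\Omega$ and using~\eqref{Smooth} gives
$$\beta\Gamma\ge\theta-\beta\,\Ex R(z_v)-1-2\sqrt w\,\theta-\Lambda\ge148\Lambda-\beta\,\Ex R(z_v).$$
So $\Gamma\ge148\eta-\Ex R(z_v)$. Averaging this with $\Gamma\ge0$ gives $\Gamma\ge74\eta-\frac12\Ex R(z_v)$, and the claim follows.
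\end{proof}

Adding Claims~\ref{Second} and~\ref{First} yields $\Ex\,\A R(z_v)\ge29\eta-\frac12\Ex R(z_v)$. This contradicts Lemma~\ref{RLemma}(c).
\end{proof}

\subsection{Decay of Loads}\label{Sub:Decay}

The dimension $M(\Omega)$ can triple only $O(\log N)$ times. A ball-growing argument turns this into a maximum principle.

\begin{lemma}\label{Climb}
Suppose that $\ell_o\ge\theta+2$ and that all vertices within distance $t+1$ of $o$ are in $F$. Then some vertex $o'$ within distance $t$ of $o$ has $\ln\lambda_{o'}\ge\ln\lambda_o+1$ and $\ell_{o'}\ge\ell_o$.
\end{lemma}

\begin{proof}
Give each free link $e$, when traversed from its end $u$ to its end $v$, the length $1-\ln P_{u,e}\ge1$. Let $d(v)$ be the resulting distance from $o$ to $v$. Put $T=5\Lambda\sqrt t$, and let $\Omega_i=\{v:d(v)\le iT\}$ for $0\le i\le I$. Note that $IT\le t$.

Along a free link we have $\lambda_v\ge\mu_e=\lambda_uP_{u,e}$, so $\lambda_v\ge\lambda_o\exp(-d(v))$ for all $v$. Thus each $v\in\Omega_I$ is within distance $t$ of $o$ in $H$ and has $\ell_v-b_v\ge\ell_o-b_o-1$. As $|b_v-b_o|\le1/t$, we get $\ell_v\ge\theta$. So every $\Omega_i$ satisfies the first hypothesis of Lemma~\ref{Unstable}.

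For every vertex $u$ we have
\begin{equation}\label{LengthBound}
\sum_{e\in E_u}P_{u,e}(1-\ln P_{u,e})^2\le18\Lambda^2\le T^2/t.
\end{equation}
Indeed, the links with $P_{u,e}\ge\exp(-2\Lambda)$ contribute at most $9\Lambda^2$ in total. Each of the other links contributes at most $9\Lambda^2\exp(-2\Lambda)$, since $p(1-\ln p)^2$ is increasing for $\ln p<-1$, and there are at most $\exp(\Lambda)$ of them.

Fix $i<I$ and let $\zeta=\min\{1,\max\{0,i+1-d/T\}\}$. This function equals $1$ on $\Omega_i$ and vanishes outside $\Omega_{i+1}$. Name the ends of each free link so that $\zeta(u)\ge\zeta(v)$. Then $\zeta(u)-\zeta(v)\le(1-\ln P_{u,e})/T$, and for any $f$,
$$\zeta(u)f(u)-\zeta(v)f(v)=\zeta(v)(f(u)-f(v))+f(u)(\zeta(u)-\zeta(v)).$$
Write $\lambda(\Omega)=\sum_{v\in\Omega}\lambda_v$. By~\eqref{LengthBound} we obtain
$$\En(\zeta f)\le2\En_t(f)\quad\text{for all }f,\qquad\text{and}\qquad\En_t(\zeta)\le2\lambda(\Omega_{i+1})/t.$$

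If $M(\Omega_i)=0$, then $\En_t(\zeta)\ge w\lambda(\Omega_i)$. As $t\ge4/w$, this gives $\lambda(\Omega_{i+1})\ge2\lambda(\Omega_i)$.

If $M(\Omega_i)\ge1$, take a space as in the definition of $M(\Omega_i)$. Its non-zero members satisfy $\En(\zeta f)<2w\|f\one_{\Omega_i}\|^2\le2w\|\zeta f\|^2$. In particular, $f\mapsto\zeta f$ is injective on it. Lemma~\ref{Unstable}, applied to $\Omega_{i+1}$ and the image of this map, gives $M(\Omega_{i+1})>3M(\Omega_i)$.

In both cases the product $\lambda(\Omega_i)(1+M(\Omega_i))$ at least doubles when $i$ increases by one. Hence
$$N(N+1)\max_{v\in\Omega_I}\lambda_v\ge2^I\lambda_o\ge8N^2\lambda_o.$$
So some $o'\in\Omega_I$ has $\ln\lambda_{o'}\ge\ln\lambda_o+1$, that is, $\ell_{o'}-b_{o'}\ge\ell_o-b_o+1/t$. Since $b_{o'}\ge b_o-1/t$, we have $\ell_{o'}\ge\ell_o$.
\end{proof}

Put $\iota=(\ln N+1)/t$, so that $J\iota\le1$.

\begin{corollary}\label{Decay}
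Suppose that $Z\le N$. Then $\ell_v<b_v+\iota$ for every $v$. Moreover, if $\rho\ge0$ and all vertices within distance $\rho+1$ of $v$ are in $F$, then $\ell_v<\max\{\theta+2,\ b_v+\iota-\rho/t^2\}$.
\end{corollary}

\begin{proof}
Every $\lambda_u$ is at most $N$, which gives the first statement. For the second, suppose that $\ell_v\ge\theta+2$. We can then apply Lemma~\ref{Climb} $\lfloor\rho/t\rfloor$ times in succession, starting at $v$. This gives $t(\ell_v-b_v)+\lfloor\rho/t\rfloor\le\ln N$.
\end{proof}

\subsection{The Splitting Algorithm}\label{Sub:Alg}

\begin{proof}[Proof of Theorem~\ref{Splitting}]
Let $r=\lceil\beta t^2\rceil$. By Theorem~\ref{Schedule}, partition $V(H)$ into $V_1,\dots,V_J$ so that clusters of the same $V_j$ are at distance more than $2r+4$. For $0\le j\le J$ put
$$b^j_v=\theta+3+j\iota+\min\big\{\beta,\ \dist(v,V_1\cup\dots\cup V_j)/t^2\big\},$$
where the distance to the empty set is infinite. Each $b^j$ changes by at most $t^{-2}$ along an edge.

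We maintain a state with $\ell_v<b^j_v$ for all $v$ after phase $j$. We start with all variables zero. Then $\ell_v\le\beta+\Lambda<b^0_v$ by Lemma~\ref{RLemma}(a).

In phase $j$, let $F$ be the set of vertices within distance $r+1$ of $V_j$, and let $b=b^{j-1}$. The current state has $Z\le N$, and so does a minimizer over the free variables. We check that this minimizer has $\ell_v<b^j_v$ for all $v$. Observe that
$$b^j_v=\min\big\{b^{j-1}_v+\iota,\ \ \theta+3+j\iota+\dist(v,V_j)/t^2\big\}.$$
By Corollary~\ref{Decay}, $\ell_v$ is less than the first entry. If $\dist(v,V_j)\ge r$, the first entry is the minimum. Otherwise we apply the corollary with $\rho=r-\dist(v,V_j)$. Since $b^{j-1}_v+\iota\le\theta+3+j\iota+\beta$ and $r/t^2\ge\beta$, we find that $\ell_v$ is less than the second entry as well.

The free variables around a cluster of $V_j$ affect only the loads within distance $r+2$ of it. These regions are disjoint for different clusters. So each cluster can collect its neighborhood and choose its own free variables to satisfy the required inequalities in its region. It need not find an exact minimizer. The inequalities are strict, so a search through rational values succeeds.

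After phase $J$, all loads are less than $\theta+3+J\iota\le\theta+4$, and Lemma~\ref{Rounding} gives the sublists. The number of rounds is $r(\log N)^{O(1)}=(\Lambda\eps^{-1}\log N)^{O(1)}$.
\end{proof}

\section{Lower Bounds}\label{Sec:Lower}

Topological lower bounds for these problems appear in~\cite{LS,Bogdanov,CR}. We need a $d$-dimensional obstruction in a graph whose degree is exponential in about $\sqrt d$, and we obtain it from concentration of measure. The same order of growth occurs in the small triangulations of projective space of Adiprasito, Avvakumov and Karasev~\cite{AAK}.

Let $s=\lceil\sqrt{2d\ln(3d)}\,\rceil$. Call a vector in $\{-1,0,1\}^d$ \emph{short} if it has at most $s$ non-zero entries. There are at most $(2d+1)^s=2^{O(\sqrt d\log^{3/2}d)}$ short vectors. So for large $\Delta$ we can fix $d=\Omega(\log^2\Delta/(\log\log\Delta)^3)$ such that there are at most $\Delta$ of them.

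For $x\in\mathbb{R}^d$, let $\pi_x$ be the distribution on $\mathbb{Z}^d$ obtained by rounding each $x_i$ independently to $\lfloor x_i\rfloor$ or $\lceil x_i\rceil$, with mean $x_i$. It depends continuously on $x$.

\begin{lemma}\label{Concentration}
If $\pi_x(A)\ge1/(3d)$ and $\pi_x(B)\ge1/(3d)$, then $a-b$ is short for some $a\in A$ and $b\in B$.
\end{lemma}

\begin{proof}
We may assume that $A$ and $B$ lie in the support of $\pi_x$. Let $f$ be the Hamming distance to $A$. By McDiarmid's inequality~\cite{McDiarmid}, $f$ deviates from its mean by at least $\tau$ in a given direction with probability at most $\exp(-2\tau^2/d)$. So the mean of $f$ is at most $\sqrt{d\ln(3d)/2}$, and $\min_Bf$ exceeds the mean by at most the same amount. Hence $\min_Bf\le s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LowerThm}]
(a) Let $G$ have vertex set $\{0,\dots,r\}^d$, with distinct vertices adjacent when their difference is short. Let $A_1,\dots,A_{d-1}$ partition $V(G)$. The closed sets $F_i=\{x\in[0,r]^d:\pi_x(A_i)\ge1/d\}$ cover the cube. By Lebesgue's covering theorem, whenever at most $d$ closed sets cover a $d$-dimensional cube, one of them has a connected component that meets two opposite facets. Let $K$ be such a component of $F_i$.

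Let $x\in K$. Some component $Q_x$ of $G[A_i]$ has $\pi_x(Q_x)>\frac12\pi_x(A_i)$. Otherwise the components could be divided into two groups, each of measure at least $\frac13\pi_x(A_i)$, and Lemma~\ref{Concentration} would give an edge between the groups.

By continuity, $Q_x$ is locally constant and hence constant on $K$. If $x$ lies in a facet, then so does the support of $\pi_x$. Thus $Q_x$ meets two opposite facets, and so it contains two vertices at distance at least $r=n^{1/d}-1$.

(b) Let $G$ have vertex set $\{u\in\mathbb{Z}^d:\|u\|_\infty=r\}$, with $u$ adjacent to $v$ when $u+v$ is short. There are no loops, and $u$ is adjacent to $-u$. Let $A_1,\dots,A_{d-1}$ partition $V(G)$. By the Borsuk--Ulam theorem, some $x$ with $\|x\|_\infty=r$ has $\pi_x(A_i)=\pi_{-x}(A_i)=\pi_x(-A_i)$ for all $i$. For some $i$ this value is at least $1/d$, and Lemma~\ref{Concentration} applied to $A_i$ and $-A_i$ gives an edge inside $A_i$. So $G$ is not $(d-1)$-colorable.

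If $u_0,u_1,\dots,u_l=u_0$ is a closed walk of odd length $l$, then $2u_0=\sum_{j<l}(-1)^j(u_j+u_{j+1})$, which forces $l\ge2r$. Hence every ball of radius $r-1$ in $G$ is bipartite.

We finish with the indistinguishability argument of~\cite{Linial,CR}. Let $N=|V(G)|\le(2r+1)^d$ and $n=N^3$. Suppose that an algorithm uses at most $r-3$ rounds on $n$-vertex inputs. Divide $n$ identifiers into $N^2$ blocks of size $N$. For each block, run the algorithm on $G$ with those identifiers, announcing $n$ as the number of vertices. It always fails, so at some edge it fails with probability at least $N^{-2}$. The outputs on that edge depend only on the ball of radius $r-1$ around one of its ends.

Take the disjoint union of these $N^2$ balls, and add isolated vertices to reach $n$ vertices. This graph is bipartite and has maximum degree at most $\Delta$. The algorithm fails on it with probability at least $1-(1-N^{-2})^{N^2}>1/2$. So more than $r-3=\Omega(n^{1/(3d)})$ rounds are needed.
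\end{proof}

\end{document}
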